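\documentclass[10pt, a4paper, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\dif}{\,\mathrm{d}}

\title{Weyl law and quantum ergodicity for the Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour at large quantum numbers of stationary states of the Choquard, or Schr\"odinger--Newton, equation
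\[
 -\e^2 \Delta \psi + V \psi = (I_2 \ast \psi^2)\, \psi \quad \text{in \(\R^3\)}.
\]
When \(V = 1\) and \(\e = 1\), the least action of a solution of Morse index at least \(n\) is asymptotic to an explicit multiple of \(n^{1/3}\), and the rescaled densities of such solutions converge to the Lane--Emden polytrope of index \(1/2\). Along a set of integers \(n\) of density one, their Wigner transforms converge to the microcanonical steady state of the Vlasov--Poisson system. The states thus equidistribute on an energy shell, although the limiting flow is completely integrable. For trapping potentials we prove the corresponding Weyl law as \(\e \to 0\), and we show that most states converge to steady states of the Vlasov--Poisson system. The main step is an estimate on the potential energy at small scales, which we deduce from the Morse index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

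\subsection{Introduction}
This paper is about the real-valued solutions of the Choquard equation
\begin{equation}
\tag{$\mathcal{P}_\e$}\label{P}
 -\e^2 \Delta \psi + V \psi = (I_2 \ast \psi^2)\, \psi \quad \text{in \(\R^3\)},
\end{equation}
in which \(I_2 (x) = 1/(4 \pi \abs{x})\) is the Newton kernel, \(V\) is an external potential and \(\e > 0\) plays the role of Planck's constant. The equation is Pekar's model of the polaron and, under the name of \emph{Schr\"odinger--Newton equation}, a model of self-gravitating matter \cite{MPT, Guide}. The substitution \(u = \e \psi\) turns it into the physical case \(N = 3\), \(\alpha = p = 2\) of the problem studied by V.\thinspace Moroz and J.\thinspace Van Schaftingen \cite{MVS}.

The correspondence principle predicts that stationary states approach classical equilibria as \(\e \to 0\). For states of low energy this is well understood: positive solutions concentrating at critical points of \(V\) have been constructed by reduction and by variational methods \cite{WeiWinter, MVS, CingolaniTanaka}. Their profile is the ground state of E.\thinspace H.\thinspace Lieb \cite{Lieb1977}, whose uniqueness has recently been extended to other kernels and exponents \cite{FLZ, XZZ}. These solutions have a mass \(\int \psi^2\) of order \(\e\). They create no field in the limit, and their classical image is a test particle at rest.

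The classical counterpart of the \emph{nonlinear} equation is the stationary Vlasov--Poisson system of stellar dynamics,
\begin{equation}
\tag{$\mathcal{P}_0$}\label{VP}
 2 v \cdot \nabla_x \mu + \nabla (\Phi - V) \cdot \nabla_v \mu = 0, \qquad -\Delta \Phi = \int_{\R^3} \mu (\cdot, \mathrm{d} v),
\end{equation}
for a measure \(\mu \ge 0\) on the phase space \(\R^3 \times \R^3\). One would like to know whether extended self-gravitating equilibria arise as limits of highly excited solutions of \eqref{P}, and how the energy levels of these solutions are distributed. For linear equations the analogous questions are answered by Weyl's law and, when the classical flow is ergodic, by the quantum ergodicity theorem \cite{Shnirelman, Zelditch, CdV, HMR}.

Infinitely many radial solutions have been known since the work of P.-L.\thinspace Lions \cite{Lions1980} (see also \cite{TodMoroz}), and their energies have been studied numerically \cite{BGJ, MPT}. There are also solutions with other symmetries and least action nodal solutions \cite{ClappSalazar, GMVS}, as well as approximate solutions concentrated near submanifolds \cite{KP}. The passage to the Vlasov--Poisson system has been justified for \emph{mixed} states, both for the evolution \cite{LionsPaul, MarkowichMauser} and for free energy minimizers \cite{CHS}. Those proofs rely on phase space bounds that a single wave function cannot satisfy (see \cite{GMM}). We know of no earlier Weyl law for \eqref{P}, and of no earlier proof that exact solutions of \eqref{P} can converge to an isotropic solution of \eqref{VP}. We obtain both here, with no symmetry imposed on the solutions.

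By a \emph{solution} we mean a nonzero real weak solution of \eqref{P} with
\[
 \norm{\psi}_\e^2 = \int_{\R^3} \e^2 \abs{\nabla \psi}^2 + V \psi^2 < \infty .
\]
Its potential and its field energy are
\[
 \Phi_\psi = I_2 \ast \psi^2, \qquad \D (\psi) = \int_{\R^3} \abs{\nabla \Phi_\psi}^2 = \int_{\R^3} \Phi_\psi \psi^2 .
\]
Solutions are critical points of the action \(\frac12 \norm{\psi}_\e^2 - \frac14 \D (\psi)\). They satisfy \(\norm{\psi}_\e^2 = \D (\psi)\), so their action is \(\D (\psi)/4\). We count zero modes in the \emph{Morse index}: \(\ind \psi\) is the largest dimension of a space on which the second variation
\[
 Q_\psi (h) = \norm{h}_\e^2 - \int_{\R^3} \Phi_\psi h^2 - 2 \int_{\R^3} \bigl(I_2 \ast (\psi h)\bigr) \psi h
\]
is nonpositive. The \(n\)-th level is
\[
 d_{n, \e} = \inf \bigl\{ \D (\psi) : \psi \text{ is a solution of \eqref{P} and } \ind \psi \ge n \bigr\},
\]
and a solution that achieves it is an \emph{\(n\)-th state}. The first states are the ground states. Finally, the \emph{Wigner transform} of \(\psi\) is
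\[
 \W_\e [\psi] (x, v) = \frac{1}{(2 \pi)^3} \int_{\R^3} \psi \bigl(x + \tfrac{\e y}{2}\bigr) \psi \bigl(x - \tfrac{\e y}{2}\bigr) e^{-i v \cdot y} \dif y .
\]

\subsection{The autonomous case \texorpdfstring{$V = 1$}{V=1}}
We first take \(V = 1\) and \(\e = 1\), that is,
\begin{equation}
\tag{$\mathcal{C}$}\label{C}
 -\Delta u + u = (I_2 \ast u^2)\, u \quad \text{in \(\R^3\)},
\end{equation}
and write \(d_n = d_{n, 1}\). Let \(\theta\) be the Lane--Emden function of index \(\frac12\), defined by \(\theta'' + 2 \theta'/s + \theta^{1/2} = 0\), \(\theta (0) = 1\), \(\theta' (0) = 0\), and let \(s_1\) be its first zero. We set
\[
 \Phi_* (x) =
 \begin{cases}
 1 + \dfrac{\theta (s_1 \abs{x})}{s_1 \abs{\theta' (s_1)}} & \text{if \(\abs{x} \le 1\)},\\[2ex]
 1/\abs{x} & \text{if \(\abs{x} \ge 1\)},
 \end{cases}
 \qquad
 \lambda_* = \frac{s_1^{3/2}}{\abs{\theta' (s_1)}^{1/2}}, \qquad
 R_n = \Bigl(\frac{9 \pi \lambda_* n}{2}\Bigr)^{\frac13} .
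\]
The density \(\rho_* = -\Delta \Phi_* = \lambda_* (\Phi_* - 1)_+^{1/2}\) is a polytropic star of radius \(1\) and mass \(4 \pi\). The tables of \cite{Chandrasekhar} give \(R_n \approx 4.50\, n^{1/3}\).

\begin{theorem}[Weyl law]\label{thmWeyl}
One has
\[
 \lim_{n \to \infty} \frac{d_n}{R_n} = \frac{16 \pi}{3}.
\]
If \(u_n\) are solutions of \eqref{C} with \(\ind u_n \ge n\) and \(\D (u_n)/d_n \to 1\), then there are points \(a_n \in \R^3\) such that the functions \(\psi_n (x) = R_n u_n (a_n + R_n x)\) satisfy
\[
 \nabla \Phi_{\psi_n} \to \nabla \Phi_* \ \text{ in \(L^2 (\R^3)\)}, \qquad \psi_n^2 \to \rho_* \ \text{ narrowly}.
\]
\end{theorem}

Narrow convergence means convergence against bounded continuous functions. If \(u_n\) is rescaled to have unit mass, its eigenvalue is asymptotic to \(-(4 \pi R_n)^{-2}\). The power \(n^{-2/3}\) is that of the levels of hydrogen counted with multiplicity.

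The star \(\rho_*\) is the spatial density of the \emph{microcanonical} solution of \eqref{VP},
\[
 \mu_* = \frac{\lambda_*}{2 \pi}\, \delta \bigl(\abs{v}^2 + 1 - \Phi_* (x)\bigr) \dif x \dif v ,
\]
in which the velocity at \(x\) is uniformly distributed on the sphere \(\abs{v}^2 = \Phi_* (x) - 1\). Our main result is the convergence to \(\mu_*\) in phase space.

\begin{theorem}[Quantum ergodicity]\label{thmQE}
There is a set \(\mathcal{G} \subset \N\) of natural density one such that \eqref{C} has an \(n\)-th state for every \(n \in \mathcal{G}\), and such that for every choice of \(n\)-th states \(u_n\), the functions \(\psi_n\) of theorem~\ref{thmWeyl} satisfy
\[
 \W_{1/R_n} [\psi_n] \to \mu_* \quad \text{in \(\mathcal{S}' (\R^3 \times \R^3)\), as \(n \to \infty\) in \(\mathcal{G}\)}.
\]
\end{theorem}

The Hamiltonian \(\abs{v}^2 + 1 - \Phi_* (x)\) is radial, hence completely integrable. The separated eigenfunctions of its quantization concentrate on level sets of \(\abs{x \wedge v}\), so the equidistribution in theorem~\ref{thmQE} is an effect of the nonlinearity. It also shows that \(u_n\) is not radial for large \(n \in \mathcal{G}\), although its density becomes radial in the limit.

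\subsection{The case of a trapping potential}
We call \(V \in C^1 (\R^3; [1, \infty))\) \emph{trapping} if \(V (x) \to \infty\) as \(\abs{x} \to \infty\) and \(\abs{\nabla V}/V\) is bounded. The lower bound \(1\) is a normalization. For \(\Phi\) in the space \(\dot{H}^1 = \{\Phi \in L^6 (\R^3) : \nabla \Phi \in L^2 (\R^3)\}\) and for \(\nu > 0\), let
\[
 \Vol (\Phi) = \frac{1}{6 \pi^2} \int_{\R^3} (\Phi - V)_+^{3/2}, \qquad
 m (\nu) = \inf \Bigl\{ \int_{\R^3} \abs{\nabla \Phi}^2 : \Vol (\Phi) \ge \nu \Bigr\}.
\]
Thus \((2 \pi)^3 \Vol (\Phi)\) is the phase space volume enclosed by the energy shell
\[
 \Sigma_\Phi = \{(x, v) : \abs{v}^2 + V (x) = \Phi (x)\}.
\]
Every minimizer satisfies \(-\Delta \Phi = \lambda (\Phi - V)_+^{1/2}\) for some \(\lambda > 0\). It therefore defines a microcanonical solution \(\mu_\Phi = \frac{\lambda}{2 \pi} \delta (\abs{v}^2 + V - \Phi) \dif x \dif v\) of \eqref{VP}.

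\begin{theorem}\label{thmTrap}
Let \(V\) be trapping. Then \eqref{P} has an \(n\)-th state for every \(n \in \N\) and \(\e > 0\).
\begin{enumerate}
\item[(i)] Let \(\e \to 0\) along a sequence, let \(\e^3 n_\e \to \nu \in (0, \infty)\) and let \(\psi_\e\) be an \(n_\e\)-th state. Then \(d_{n_\e, \e} \to m (\nu)\) and, along a subsequence,
\[
 \Phi_{\psi_\e} \to \Phi \ \text{ in \(\dot{H}^1\)}, \qquad \psi_\e^2 \to -\Delta \Phi \ \text{ narrowly}, \qquad \W_\e [\psi_\e] \to \mu \ \text{ in \(\mathcal{S}'\)},
\]
where \(\Phi\) is a minimizer for \(m (\nu)\) and \(\mu\) is a nonnegative measure on \(\Sigma_\Phi\) with spatial density \(-\Delta \Phi\).
\item[(ii)] Given \(\bar{\nu} > 0\) and \(\eta > 0\), there are sets \(\mathcal{E}_\e \subset \N\) with at most \(\eta \e^{-3}\) elements such that, whenever \(\nu < \bar{\nu}\) and \(n_\e \notin \mathcal{E}_\e\), every limit \((\mu, \Phi)\) in \textup{(i)} solves the Vlasov--Poisson system \eqref{VP}. If \(V (x) = 1 + \abs{x}^2\), then moreover \(\mu = \mu_\Phi\).
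\end{enumerate}
\end{theorem}

These semi-classical states fill an open set instead of concentrating at points. Their Morse index is of order \(\e^{-3}\), but no resonant values of \(\e\) have to be excluded and no nondegeneracy of \(\Phi\) is needed. The proof also shows that the Lusternik--Schnirelmann levels have the same asymptotics as \(d_{n, \e}\).

\subsection{Discussion of the method}
We compare \eqref{P} with a linear problem: to find the potential \(\Psi\) of least Dirichlet energy for which \(-\e^2 \Delta + V - \Psi\) has \(n\) nonpositive eigenvalues. By Morse theory, every such potential yields solutions of index \(n\) with no greater energy. Conversely, the nonlocal term in \(Q_\psi\) changes the number of eigenvalues only at lower order, so the potential of an \(n\)-th state is almost optimal for the linear problem. Combining Morse indices with eigenvalue bounds is an idea of A.\thinspace Bahri and P.-L.\thinspace Lions \cite{BahriLions} and of K.\thinspace Tanaka \cite{Tanaka}, who found in this way the order of growth of minimax levels for local equations. Theorem~\ref{thmWeyl} is also in the spirit of the Weyl law and equidistribution results for minimal hypersurfaces \cite{LMN, MNS} and of asymptotic spectral optimization \cite{BucurFreitas}.

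The difficulty is to pass to the limit in the force term of the Wigner equation. The strong convergence of \(\nabla \Phi_\psi\) in \(L^2\) does not control the interaction between thin concentrations of \(\psi^2\). We need the potential energy stored below a scale \(r\) to be much smaller than \(r\), down to \(r = \e\). A Weyl law with the usual relative remainder \(O (\e)\) would just fail to give this.

We therefore compare \(\Phi_\psi\) with its own regularization rather than with the classical minimizer. Regularizing saves the energy stored at small scales and destroys few eigenvalues. For most \(n\) these eigenvalues can be recovered at a proportional cost, by a discrete form of M.\thinspace Struwe's monotonicity trick \cite{Struwe}. This gives the required estimate (proposition~\ref{propSmall}), and hence the invariance of the limit \(\mu\). The role of ergodicity is then played by a rigidity property: an even invariant measure on the limiting shell is determined by its spatial density (proposition~\ref{propRigid}).

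\section{Solutions with large Morse index}

From now on, either \(V = 1\) or \(V\) is trapping. Integrals are taken over \(\R^3\) unless another domain is indicated.

\subsection{Function spaces and inequalities}
Let \(H^1_V\) be the real Hilbert space with norm \(\norm{\cdot}_\e\). By the Hardy--Littlewood--Sobolev inequality, convolution with \(I_2\) is bounded from \(L^{6/5}\) to \(\dot{H}^1\), so \(\D\) is a continuous quartic form on \(L^{12/5}\). For \(\Psi \in \dot{H}^1\),
\begin{equation}\label{eqDual}
 \int \Psi \psi^2 = \int \nabla \Psi \cdot \nabla \Phi_\psi \le \norm{\nabla \Psi}_{L^2}\, \D (\psi)^{1/2}.
\end{equation}
If \(K \ge 0\) is an even kernel, the inequality \(2 a b \le a^2 + b^2\) gives
\begin{equation}\label{eqExchange}
 \int \bigl(K \ast (\psi h)\bigr) \psi h \le \int (K \ast \psi^2) h^2 .
\end{equation}

For \(\Psi \in L^2 + L^6\), let \(N_\e (\Psi)\) be the largest dimension of a subspace of \(H^1_V\) on which \(\norm{h}_\e^2 - \int \Psi h^2 \le 0\). This form and \(Q_\psi\) are compact perturbations of \(\norm{\cdot}_\e^2\). Hence \(N_\e (\Psi)\) and \(\ind \psi\) are also the least codimensions of subspaces on which the respective forms are positive definite.

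The Cwikel--Lieb--Rozenblum inequality states that \(-\Delta - W\) has at most \(C \int W_+^{3/2}\) negative eigenvalues \cite[theorem XIII.12]{ReedSimon}. As \(V \ge 1\), it implies
\begin{equation}\label{eqCLR}
 N_\e (\Psi) \le \frac{C}{\e^3} \int \bigl(\Psi - \tfrac12\bigr)_+^{3/2} \le \frac{C'}{\e^3} \int \abs{\Psi}^q \qquad \text{for \(q \in \{2, 6\}\)}.
\end{equation}
A solution satisfies \(Q_\psi (\psi) = -2 \D (\psi) < 0\). By \eqref{eqExchange}, \eqref{eqCLR} and the Sobolev inequality,
\begin{equation}\label{eqCrude}
 1 \le \ind \psi \le N_\e (3 \Phi_\psi) \le C \e^{-3} \D (\psi)^3 .
\end{equation}

\subsection{Existence for trapping potentials}
The next result follows the classical index estimates for minimax critical points \cite{BahriLions, LazerSolimini, Tanaka}.

\begin{proposition}[From potentials to solutions]\label{propExist}
Let \(V\) be trapping. Then \(d_{n, \e}\) is achieved, and
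\begin{equation}\label{eqExist}
 d_{n, \e} \le \int \abs{\nabla \Psi}^2 \qquad \text{for every \(\Psi \in \dot{H}^1\) with \(N_\e (\Psi) \ge n\)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the smooth even functional \(-\D\) on the unit sphere \(S\) of \(H^1_V\). Since \(H^1_V\) is compactly embedded in \(L^{12/5}\), it is bounded from below, and at negative levels it satisfies the Palais--Smale condition and has Fredholm Hessians. If \(\varphi \in S\) is critical, then \(\psi = \D (\varphi)^{-1/2} \varphi\) is a solution with \(\D (\psi) = 1/\D (\varphi)\), and the Hessian at \(\varphi\) is the restriction of \(4 \D (\varphi) Q_\psi\) to \(T_\varphi S\). This tangent space is \(Q_\psi\)-orthogonal to \(\psi\). The index plus the nullity of \(\varphi\) is therefore \(\ind \psi - 1\).

Let \(c = \int \abs{\nabla \Psi}^2\). By \eqref{eqDual}, the set \(\{\varphi \in S : -\D (\varphi) \le -1/c\}\) contains the unit sphere of a space of dimension \(n\), so its genus is at least \(n\). Assume that every solution with \(\D (\psi) \le c\) has \(\ind \psi < n\). By compactness and by the upper semicontinuity of \(\ind\), the same holds with some \(c' > c\) in place of \(c\).

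We now use the theorem of Marino and Prodi \cite{MarinoProdi} on the projective space \(S/\{\pm 1\}\): a modification of the functional, arbitrarily small in \(C^2\) and supported near its compact critical set below the level \(-1/c'\), makes these critical points nondegenerate and preserves the Palais--Smale condition. The new critical points have index at most \(n - 2\). A regular sublevel set, at a level between \(-1/c\) and \(-1/c'\), then has the homotopy type of a cell complex of dimension at most \(n - 2\). Its double cover has genus at most \(n - 1\) and contains the set above, which is a contradiction.

This proves \eqref{eqExist}, and in particular \(d_{n, \e} < \infty\). The infimum is achieved by \eqref{eqCrude}, compactness and the upper semicontinuity of \(\ind\).
\end{proof}

The argument shows that the \(n\)-th minimax level of \(1/\D\) on \(S\), defined by the genus, lies between the two sides of \eqref{eqExist}.

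\subsection{Existence in the autonomous case}
When \(V = 1\), solutions may split into distant pieces. We set \(b_0 = 0\) and
\[
 b_n = \inf \Bigl\{ \sum_i \D (u_i) : (u_i) \text{ is a finite family of solutions of \eqref{C} with } \sum_i \ind u_i \ge n \Bigr\}.
\]
The sequence \((b_n)\) is nondecreasing and \(b_n \le d_n\).

\begin{lemma}[Splitting]\label{lemSplit}
Let \(V_j = 1 + \sigma_j \abs{x}^2\) with \(0 \le \sigma_j \to 0\). Let \(u_j\) be solutions of \((\mathcal{P}_1)\) with the potential \(V_j\), such that \(\ind u_j \ge n\) and \(\limsup_j \D (u_j) \le c < \infty\). Then there is a finite family of solutions of \eqref{C} whose indices add up to at least \(n\) and whose energies \(\D\) add up to at most \(c\).
\end{lemma}

\begin{proof}
The quantities \(\int \abs{\nabla u_j}^2 + V_j u_j^2\) are bounded. Suppose that \(u_j (\cdot + y_j) \weakto w \ne 0\) in \(H^1\). Since \(V_j^{1/2}\) is \(\sigma_j^{1/2}\)-Lipschitz, \(V_j (y_j)\) is bounded and, along a subsequence, \(V_j (\cdot + y_j)\) converges locally uniformly to a constant \(\lambda \ge 1\). Then \(-\Delta w + \lambda w = \Phi_w w\), and \(\norm{w}_{H^1}^2 \le \D (w) \le C \norm{w}_{H^1}^4\) bounds \(\norm{w}_{H^1}\) from below.

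The profile decomposition of \((u_j)\) \cite{Lions1984, Gerard} is therefore finite. Along a subsequence there are points \(y_j^i\) with \(\abs{y_j^i - y_j^k} \to \infty\) for \(i \ne k\), and profiles \(w_i\) with constants \(\lambda_i\) as above, such that
\[
 u_j - \sum_i w_i (\cdot - y_j^i) \to 0 \quad \text{in \(L^{12/5}\)}.
\]
Hence \(\sum_i \D (w_i) \le c\).

Assume that \(\sum_i \ind w_i < n\), where \(Q_{w_i}\) is taken with the potential \(\lambda_i\). Let \(E_i \subset H^1\) be a closed subspace of codimension \(\ind w_i\) on which \(Q_{w_i}\) is positive definite. We can choose \(h_j\) with \(\int \abs{\nabla h_j}^2 + V_j h_j^2 = 1\), \(Q_{u_j} (h_j) \le 0\) and \(h_j (\cdot + y_j^i) \in E_i\) for all \(i\). Let \(h^i \in E_i\) be weak limits of these translates. By lower semicontinuity on disjoint balls,
\[
 \sum_i \int \abs{\nabla h^i}^2 + \lambda_i (h^i)^2 \le 1 .
\]
Moreover \(u_j h_j - \sum_i (w_i h^i) (\cdot - y_j^i) \to 0\) in \(L^{6/5}\) and \(\Phi_{u_j} - \sum_i \Phi_{w_i} (\cdot - y_j^i) \to 0\) in \(L^6\), so that
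\[
 \sum_i \int \Phi_{w_i} (h^i)^2 + 2 \bigl(I_2 \ast (w_i h^i)\bigr) w_i h^i = \lim_{j \to \infty} \bigl(1 - Q_{u_j} (h_j)\bigr) \ge 1 .
\]
The \(h^i\) are thus not all zero and \(\sum_i Q_{w_i} (h^i) \le 0\), a contradiction.

Finally, \(\lambda_i^{-1} w_i (\lambda_i^{-1/2}\, \cdot)\) solves \eqref{C}, has the same index as \(w_i\), and has the energy \(\lambda_i^{-3/2} \D (w_i) \le \D (w_i)\).
\end{proof}

\begin{proposition}\label{propExistAut}
If \(V = 1\), then \(b_n \le \int \abs{\nabla \Psi}^2\) for every \(\Psi \in \dot{H}^1\) with \(N_1 (\Psi) \ge n\).
\end{proposition}

\begin{proof}
Let \(\eta > 0\). The form \(\norm{h}_1^2 - (1 + \eta) \int \Psi h^2\) is negative definite on a space of dimension \(n\), which by density can be taken in \(C^\infty_c (\R^3)\). It remains so for the potential \(1 + \abs{x}^2/j\) when \(j\) is large. Proposition~\ref{propExist} and lemma~\ref{lemSplit} give \(b_n \le (1 + \eta)^2 \int \abs{\nabla \Psi}^2\).
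\end{proof}

\section{Asymptotics of the levels and of the densities}

\subsection{The limiting problem}

\begin{proposition}[Classical minimizers]\label{propClassical}
The function \(m\) is positive and continuous on \((0, \infty)\), and the following holds.
\begin{enumerate}
\item[(i)] If \(\limsup_j \int \abs{\nabla \Phi_j}^2 \le m (\nu)\) and \(\liminf_j \Vol (\Phi_j) \ge \nu\), then a subsequence of \((\Phi_j)\) converges in \(\dot{H}^1\) to a minimizer, after translations if \(V = 1\).
\item[(ii)] A minimizer satisfies \(-\Delta \Phi = \lambda (\Phi - V)_+^{1/2}\) with \(\lambda > 0\), and the right-hand side is H\"older continuous and compactly supported.
\item[(iii)] If \(V = 1\), the minimizers are the translates of \(\Phi_* (\cdot/R)\) with \(R^3 = 9 \pi \lambda_* \nu/2\), and \(m (\nu) = 16 \pi R/3\). If \(V (x) = 1 + \abs{x}^2\), the minimizers are radially decreasing.
\end{enumerate}
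\end{proposition}

\begin{proof}
Positivity follows from \(\Vol (\Phi) \le C \int \Phi^6\). Since \(\Vol (t \Phi) \ge t^{3/2} \Vol (\Phi)\) for \(t \ge 1\), we have \(m (\nu) \le m (t^{3/2} \nu) \le t^2 m (\nu)\), which gives continuity.

(i) If \(V\) is trapping, the bound \((\Phi - V)_+^{3/2} \le V^{-9/2} \Phi^6\) and Rellich's theorem show that \(\Vol\) is weakly continuous, and the claim follows. If \(V = 1\), dilations give \(m (\nu) = m (1) \nu^{1/3}\), that is,
\begin{equation}\label{eqSharp}
 \Vol (\Psi) \le \Bigl(\frac{1}{m (1)} \int \abs{\nabla \Psi}^2\Bigr)^3 .
\end{equation}
The measure of \(\{\Phi_j > 1\}\) is bounded from below, by H\"older's inequality. By Lieb's translation lemma \cite{Lieb1983}, applied to \((\Phi_j - \frac12)_+\), we can assume after translations that \(\Phi_j \weakto \Phi \ne 0\). The Brezis--Lieb lemma \cite{BrezisLieb} gives \(\Vol (\Phi_j) = \Vol (\Phi) + \Vol (\Phi_j - \Phi) + o (1)\). If \(\int \abs{\nabla \Phi}^2 = a\, m (\nu)\) with \(a \in (0, 1]\), then \eqref{eqSharp} yields \(1 \le a^3 + (1 - a)^3\). So \(a = 1\) and the convergence is strong.

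(ii) This is the Euler--Lagrange equation. Its right-hand side belongs to \(L^1 \cap L^{12}\). Hence \(\Phi\) is positive, of class \(C^1\), and tends to \(0\) at infinity.

(iii) In both cases the symmetric decreasing rearrangement of \(\Phi\) does not decrease \(\Vol\), so it is a minimizer with the same Dirichlet integral. By (ii) its gradient vanishes only at the origin. The theorem of Brothers and Ziemer \cite{BrothersZiemer} on equality in the P\'olya--Szeg\H{o} inequality shows that \(\Phi\) is a translate of it. When \(V = 1 + \abs{x}^2\), the equation forces \(V\) to be radial about the same centre on an open set, so that centre is the origin.

Let \(V = 1\). A radial minimizer equals \(1 + a\, \theta (s_1 \abs{x}/R)\) in the ball \(B_R = \{\Phi > 1\}\) and \(R/\abs{x}\) outside it. Matching the derivatives gives \(\Phi = \Phi_* (\cdot/R)\). Set \(E = \int \abs{\nabla \Phi_*}^2\) and \(F = \lambda_* \int (\Phi_* - 1)_+^{3/2}\). Testing the equation against \(\Phi_*\) gives \(E = 4 \pi + F\), and the Poho\v{z}aev identity gives \(E = 4 F\). Thus \(E = 16 \pi/3\) and \(\Vol (\Phi_*) = 2/(9 \pi \lambda_*)\). Under the dilation these are multiplied by \(R\) and \(R^3\).
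\end{proof}

\subsection{Upper bound on the levels}

\begin{lemma}\label{lemUpper}
If \(V\) is trapping and \(\e^3 n_\e \to \nu\) as \(\e \to 0\), then \(\limsup d_{n_\e, \e} \le m (\nu)\). If \(V = 1\), then \(\limsup_n n^{-1/3} b_n \le m (1)\).
\end{lemma}

\begin{proof}
Let \(\Phi\) be a minimizer for \(m (\nu')\) with \(\nu' > \nu\). As \(\Phi - V\) is continuous, Dirichlet bracketing on small cubes \cite[section XIII.15]{ReedSimon} gives \(\liminf_{\e \to 0} \e^3 N_\e (\Phi) \ge \nu'\). We apply proposition~\ref{propExist} and let \(\nu' \to \nu\). If \(V = 1\), we take \(\nu = 1\) and \(\e = n^{-1/3}\), and apply proposition~\ref{propExistAut} to \(\Phi (\e\, \cdot)\).
\end{proof}

\subsection{Upper bound on the Morse index}
For \(r > 0\) let \(Y_r (x) = e^{-\abs{x}/r}/(4 \pi \abs{x})\) be the Yukawa kernel, whose Fourier transform is \(r^2/(1 + r^2 \abs{k}^2)\). Given a solution \(\psi\), we define
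\[
 \Phi_r^\sharp = Y_r \ast \psi^2, \qquad \Phi_r^\flat = \Phi_\psi - \Phi_r^\sharp, \qquad E (r) = \int \Phi_r^\sharp \psi^2 .
\]
The number \(E (r)\) is the potential energy stored below the scale \(r\). It is nondecreasing in \(r\), whereas \(\Phi_r^\flat\) is nonincreasing in \(r\).

\begin{lemma}[Separation of scales]\label{lemScales}
If \(\psi\) is a solution with \(\D (\psi) \le M\), then
\begin{gather}
\label{eqFlat}
 0 \le \Phi_r^\flat \le \min \Bigl(\Phi_\psi, \frac{M}{r}\Bigr), \qquad \abs{\nabla \Phi_r^\flat} \le \frac{\Phi_r^\flat}{r}, \qquad \int \abs{\nabla \Phi_r^\flat}^2 \le \D (\psi) - E (r),\\
\label{eqSharpPart}
 \int \Phi_r^\sharp \le M r^2, \qquad \int (\Phi_r^\sharp)^2 \le r^2 E (r) \le M r^2 .
\end{gather}
For every \(t > 0\) there is a subspace of codimension at most \(M/(r t)\) on which
\begin{equation}\label{eqQlower}
 Q_\psi (h) \ge \norm{h}_\e^2 - \int (\Phi_r^\flat + 3 \Phi_r^\sharp + t) h^2 .
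\end{equation}
\end{lemma}

\begin{proof}
We have \(\int \psi^2 \le \int V \psi^2 \le M\). The pointwise bounds follow from
\[
 (I_2 - Y_r) (x) = \frac{1}{4 \pi r} \int_0^1 e^{-s \abs{x}/r} \dif s .
\]
The integral bounds follow from \(\int Y_r = r^2\) and Plancherel's theorem, since \(0 \le \widehat{Y_r} \le \min (r^2, \abs{k}^{-2})\). In the nonlocal term of \(Q_\psi\), we estimate the contribution of \(Y_r\) by \eqref{eqExchange}. The remaining operator, with kernel \(2 \psi (x) (I_2 - Y_r) (x - y) \psi (y)\), is nonnegative on \(L^2\) and has trace at most \(M/r\). It has at most \(M/(r t)\) eigenvalues greater than \(t\).
\end{proof}

\begin{proposition}[Sharp bound on the index]\label{propIndex}
Let \(M > 0\). Uniformly over the solutions of \eqref{P} with \(\D (\psi) \le M\),
\[
 \e^3 \ind \psi \le \Vol (\Phi_\psi) + o (1) \quad \text{as \(\e \to 0\)}.
\]
\end{proposition}

\begin{proof}
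Fix \(r > 0\) and \(t \in (0, \frac14]\), and let \(\Psi = \Phi_r^\flat/(1 - 2 t)\). The right-hand side of \eqref{eqQlower} is at least
\[
 (1 - 2 t) \Bigl(\norm{h}_\e^2 - \int \Psi h^2\Bigr) + t \Bigl(\norm{h}_\e^2 - \frac{3}{t} \int \Phi_r^\sharp h^2\Bigr).
\]
By \eqref{eqCLR} and \eqref{eqSharpPart},
\[
 \ind \psi \le N_\e (\Psi) + \frac{C r^2}{\e^3 t^2} + \frac{M}{r t}.
\]
The function \(\Psi\) is bounded in \(W^{1, \infty} \cap L^6\) in terms of \(r\) and \(M\) only. Divide \(\R^3\) into cubes of small side \(s\). On a cube that meets \(\{\Psi \ge V\}\) we have \(\Psi \ge \frac12\), and \(\Psi - V\) oscillates by \(O (s)\). These cubes have bounded total volume, and the others carry no nonpositive Neumann eigenvalue. Neumann bracketing, with \(\e \to 0\) and then \(s \to 0\), gives \(\e^3 N_\e (\Psi) \le \Vol (\Psi) + o (1)\) uniformly in \(\psi\). Finally,
\[
 \Vol (\Psi) \le \Vol \bigl(\Phi_\psi/(1 - 2 t)\bigr) \le \Vol (\Phi_\psi) + C t \int \Phi_\psi^6 .
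\]
We conclude by letting \(r \to 0\) and then \(t \to 0\).
\end{proof}

\subsection{Asymptotic behaviour of the densities}
For a solution \(\psi_\e\), let
\[
 \Gamma_\e (x, y) = \psi_\e \bigl(x + \tfrac{\e y}{2}\bigr) \psi_\e \bigl(x - \tfrac{\e y}{2}\bigr), \qquad U_\e^\pm (x, y) = (V - \Phi_{\psi_\e}) \bigl(x \pm \tfrac{\e y}{2}\bigr).
\]
Adding and subtracting the equations for the two factors, we find
\begin{align}
\label{eqSum}
 -\tfrac{\e^2}{4} \Delta_x \Gamma_\e - \Delta_y \Gamma_\e + \tfrac12 (U_\e^+ + U_\e^-) \Gamma_\e &= 0,\\
\label{eqDiff}
 -2 \nabla_x \cdot \nabla_y \Gamma_\e + \tfrac{1}{\e} (U_\e^+ - U_\e^-) \Gamma_\e &= 0 .
\end{align}
If \(\norm{\psi_\e}_\e\) is bounded as \(\e \to 0\), then along a subsequence \(\W_\e [\psi_\e]\) converges in \(\mathcal{S}'\) to a finite nonnegative measure \(\mu\). Its spatial marginal is the vague limit of \(\psi_\e^2\), and \(\int \abs{v}^2 \dif \mu \le \liminf \int \e^2 \abs{\nabla \psi_\e}^2\) \cite{LionsPaul}. Since \(\Gamma_\e\) is bounded in \(L^\infty_y L^1_x\), it converges against continuous compactly supported functions to \(\Gamma = \int e^{i v \cdot y} \mu (\cdot, \mathrm{d} v)\). As \(\psi_\e\) is real, \(\mu\) is even in \(v\).

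\begin{proposition}\label{propDensity}
Let \(\e \to 0\) along a sequence, and let \(\psi_\e\) be solutions with \(\liminf \e^3 \ind \psi_\e \ge \nu > 0\) and \(\limsup \D (\psi_\e) \le m (\nu)\). Along a subsequence, and after translations if \(V = 1\), \(\Phi_{\psi_\e}\) converges in \(\dot{H}^1\) to a minimizer \(\Phi\), \(\psi_\e^2\) converges narrowly to \(\rho = -\Delta \Phi\), and \(\W_\e [\psi_\e]\) converges to a measure \(\mu\) on \(\Sigma_\Phi\) with spatial density \(\rho\).
\end{proposition}

\begin{proof}
The convergence of the potentials follows from propositions~\ref{propIndex} and \ref{propClassical}. It implies that \(\psi_\e^2 \to \rho\) vaguely. By \eqref{eqDual},
\[
 \sup_{z \in \R^3} \int \abs{\Phi_{\psi_\e} - \Phi} (x + z)\, \psi_\e (x)^2 \dif x \to 0 .
\]
We can thus pass to the limit in \eqref{eqSum}, and obtain \((\abs{v}^2 + V - \Phi) \mu = 0\). Consequently
\[
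 \int (\abs{v}^2 + V) \dif \mu = \int \Phi \rho = \lim \D (\psi_\e) = \lim \norm{\psi_\e}_\e^2 .
\]
The terms \(\int \e^2 \abs{\nabla \psi_\e}^2\) and \(\int (V - 1) \psi_\e^2\) are lower semicontinuous. Hence \(\limsup \int \psi_\e^2 \le \int \rho\), and the convergence is narrow.
\end{proof}

\subsection{Regular levels and proof of the Weyl law}

\begin{lemma}[Most levels are regular]\label{lemRegular}
Let \((c_n)_{n \ge 0}\) be nondecreasing with \(c_0 = 0\), and let \(K > 0\). For all but at most \(c_J/K\) integers \(n \in [1, J]\),
\[
 c_n - c_k \le K (n - k) \quad \text{for every \(k \in \{0, \dotsc, n\}\)}.
\]
\end{lemma}

\begin{proof}
Take the largest \(n \le J\) for which the inequality fails for some \(k\), remove the interval \((k, n]\), and repeat in \([1, k]\). The removed intervals are disjoint and cover the exceptional integers. Their total length is at most \(c_J/K\).
\end{proof}

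For \(V = 1\) and \(L > 0\) we define
\[
 \mathcal{G}_L = \bigl\{ n \in \N : b_n - b_k \le L n^{-2/3} (n - k) \text{ for every } k \in \{0, \dotsc, n\} \bigr\}.
\]
By lemma~\ref{lemUpper} and lemma~\ref{lemRegular} with \(K = L J^{-2/3}\),
\begin{equation}\label{eqDensity}
 \# \bigl(\{1, \dotsc, J\} \setminus \mathcal{G}_L\bigr) \le C J/L .
\end{equation}

\begin{proposition}[No splitting at regular levels]\label{propNoSplit}
Let \(V = 1\). Then \(n^{-1/3} b_n \to m (1)\). For every \(L > 0\) and every sufficiently large \(n \in \mathcal{G}_L\), one has \(d_n = b_n\) and this level is achieved.
\end{proposition}

\begin{proof}
If \(u\) solves \eqref{C}, then \(\psi = \e^{-1} u (\cdot/\e)\) solves \eqref{P}, has the same index, and \(\D (\psi) = \e \D (u)\). We apply proposition~\ref{propIndex} and \eqref{eqSharp} with \(\e = 1/\D (u)\) when \(\D (u)\) is large, and \eqref{eqCrude} otherwise. For every \(\eta > 0\) this gives
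\[
 \ind u \le (1 + \eta)\, m (1)^{-3} \D (u)^3 + C_\eta \D (u).
\]
Consider a family with \(\sum_i \ind u_i \ge n\) and \(\sum_i \D (u_i) \le b_n + \tau\), where \(0 \le \tau \le 1\). Let \(u_1\) have the largest energy. Then
\[
 n \le \bigl((1 + \eta)\, m (1)^{-3} \D (u_1)^2 + C_\eta\bigr) (b_n + 1).
\]
Together with lemma~\ref{lemUpper}, this shows that \(n^{-1/3} b_n\) and \(n^{-1/3} \D (u_1)\) both tend to \(m (1)\). Thus \(D' = \sum_{i \ge 2} \D (u_i) = o (n^{1/3})\), uniformly over such families.

Let \(k = \min (n, \ind u_1)\). By \eqref{eqCrude}, \(n - k \le C D'^3\), and by definition \(b_k \le \D (u_1) \le b_n + \tau - D'\). For large \(n \in \mathcal{G}_L\), therefore,
\[
 D' \le \tau + C L n^{-2/3} D'^3 \le \tau + D'/2 .
\]
By \eqref{eqCrude} the energy of a solution is bounded from below. So if \(\tau\) is small, the family consists of \(u_1\) alone, and \(d_n = b_n\). Lemma~\ref{lemSplit} with \(\sigma_j = 0\), applied to a minimizing sequence for \(d_n\), provides a family with \(\tau = 0\). Its only member is an \(n\)-th state.
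\end{proof}

\begin{proof}[Proof of theorem~\ref{thmWeyl}]
Let \(L\) be large. By \eqref{eqDensity}, for large \(n\) there is \(n' \in \mathcal{G}_L\) with \(n \le n' \le (1 + C'/L) n\). Then \(b_n \le d_n \le d_{n'} = b_{n'}\). Letting \(n \to \infty\) and then \(L \to \infty\), we obtain \(n^{-1/3} d_n \to m (1)\). The constant is given by proposition~\ref{propClassical}\,(iii). The remaining assertions follow from proposition~\ref{propDensity} with \(\e = 1/R_n\) and \(\nu = \Vol (\Phi_*)\), since the minimizer is unique up to translations.
\end{proof}

\section{The potential energy at small scales}

In this section \(0 < \e \le 1\), and \(\psi\) is a solution of \eqref{P} with \(\D (\psi) \le M\) such that
\begin{equation}\label{eqOptimal}
 \D (\psi) \le \int \abs{\nabla \Psi}^2 + L \e^3 \bigl(\ind \psi - N_\e (\Psi)\bigr)_+ \qquad \text{for every \(\Psi \in \dot{H}^1\)}.
\end{equation}
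We shall see that the states at regular levels have this property. Constants may depend on \(V\), \(M\) and \(L\), but not on \(\e\) or \(\psi\).

\begin{proposition}[Energy at small scales]\label{propSmall}
One has \(E (r) \le C r^{31/30}\) for every \(r \in [\e, 1]\).
\end{proposition}

What matters is that the exponent exceeds \(1\). For the proof we set
\[
 H_r = -\e^2 \Delta + V - \Phi_r^\flat, \qquad \Lambda_r = 1 + \norm{\Phi_r^\flat}_{L^\infty}.
\]
We denote by \(p_{r, \delta} (x)\) the diagonal of the kernel of the spectral projection \(\chi_{[0, \delta]} (H_r)\). Equivalently, \(p_{r, \delta} (x)\) is the supremum of \(\abs{u (x)}^2\) over the functions \(u\) in the range of this projection with \(\norm{u}_{L^2} \le 1\).

\subsection{Comparison with the regularized potential}

\begin{lemma}\label{lemCompare}
For \(0 < r \le 1\) and \(0 < \delta \le \Lambda_r\),
\[
 E (r) \le C \Bigl(\e^3 \int \Phi_r^\sharp\, p_{r, \delta} + \frac{\e^3}{r}\Bigr)^{1/2} + C \Bigl(\frac{r \Lambda_r}{\delta}\Bigr)^2 E (r).
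\]
\end{lemma}

\begin{proof}
Let \(t \in (0, \frac14]\) and \(\Psi = \Phi_r^\flat/(1 - 2 t)\). Since \(V \ge 1\), the rank of \(\chi_{(-\infty, 2 t]} (H_r)\) is at most \(N_\e (\Psi)\). We split a function \(h\) in the kernel of this projection as \(h_1 + h_2\), where \(h_1 = P h\) and \(P = \chi_{(2 t, \delta]} (H_r)\), with \(P = 0\) if \(\delta \le 2 t\). The spectrum of \(h_2\) lies above both \(2 t\) and \(\delta\). In particular,
\[
 \norm{h_2}_\e^2 \le \langle H_r h_2, h_2 \rangle + \Lambda_r \norm{h_2}_{L^2}^2 \le \frac{2 \Lambda_r}{\delta} \langle H_r h_2, h_2 \rangle .
\]
The right-hand side of \eqref{eqQlower} equals \(\langle (H_r - t) h, h \rangle - 3 \int \Phi_r^\sharp h^2\), and is thus at least
\[
 \Bigl(t \norm{h_1}_{L^2}^2 - 6 \int \Phi_r^\sharp h_1^2\Bigr) + \Bigl(\frac{\delta}{4 \Lambda_r} \norm{h_2}_\e^2 - 6 \int \Phi_r^\sharp h_2^2\Bigr).
\]
The first form is positive definite after at most \(\frac{6}{t} \operatorname{tr} (P \Phi_r^\sharp P) \le \frac{6}{t} \int \Phi_r^\sharp p_{r, \delta}\) linear conditions on \(h_1\). The second is positive definite after \(N_\e (24 \Lambda_r \Phi_r^\sharp/\delta)\) conditions on \(h_2\). Adding all the codimensions and using \eqref{eqCLR} and \eqref{eqSharpPart}, we obtain
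\[
 \ind \psi \le N_\e (\Psi) + \frac{6}{t} \int \Phi_r^\sharp\, p_{r, \delta} + \frac{C}{\e^3} \Bigl(\frac{r \Lambda_r}{\delta}\Bigr)^2 E (r) + \frac{M}{r t}.
\]
On the other hand, \(\int \abs{\nabla \Psi}^2 \le \D (\psi) - E (r) + C t\) by \eqref{eqFlat}. Inserting both bounds in \eqref{eqOptimal} gives
\[
 E (r) \le C t + \frac{C B}{t} + C \Bigl(\frac{r \Lambda_r}{\delta}\Bigr)^2 E (r), \qquad B = \e^3 \int \Phi_r^\sharp\, p_{r, \delta} + \frac{\e^3}{r}.
\]
If \(B \le \frac{1}{16}\) we take \(t = B^{1/2}\). Otherwise the conclusion follows from \(E (r) \le M\).
\end{proof}

\subsection{A critical estimate}
Since \(V - \Phi_r^\flat \ge -\Lambda_r\), the kernel of \(e^{-H_r/\Lambda_r}\) is bounded by \(e\) times that of \(e^{\e^2 \Delta/\Lambda_r}\). Hence
\begin{equation}\label{eqHeat}
 p_{r, \delta} \le C \e^{-3} \Lambda_r^{3/2} \qquad \text{for \(0 < \delta \le \Lambda_r\)}.
\end{equation}

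\begin{lemma}\label{lemCritical}
For every \(r \in [\e, 1]\), one has \(\Lambda_r \le C \log^2 (2/r)\) and \(E (r) \le C r \log^2 (2/r)\).
\end{lemma}

\begin{proof}
We apply lemma~\ref{lemCompare} with \(\delta = \Lambda_r\). For small \(r\) its last term can be absorbed, and \eqref{eqHeat}, \eqref{eqSharpPart} and \(\e \le r\) give
\begin{equation}\label{eqFirst}
 E (r) \le C \Lambda_r^{3/4} r .
\end{equation}
For \(r\) bounded from below this holds because \(E (r) \le M\). By the Cauchy--Schwarz inequality in Fourier variables,
\[
 \norm{\Phi_s^\flat - \Phi_{2 s}^\flat}_{L^\infty}^2 \le C E (s) \int \frac{(\widehat{Y_{2 s}} - \widehat{Y_s})^2}{\widehat{Y_s}} = C' \frac{E (s)}{s}.
\]
We sum over \(s = 2^j r \le 1\), and use \eqref{eqFirst}, \(\Lambda_s \le \Lambda_r\) and \(\Lambda_1 \le 1 + M\). This gives \(\Lambda_r \le C \Lambda_r^{3/8} \log (2/r)\), and both estimates follow.
\end{proof}

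\subsection{The density of states in a thin window}
To improve on the exponent \(1\), we use that a thin spectral window contains few states. The potential \(\Phi_r^\flat\) is rough, so we compare it with \(\Phi_s^\flat\) at a larger scale \(s\), and estimate the difference only on average.

\begin{lemma}\label{lemWindow}
There is \(r_0 > 0\) such that, for \(\e \le r \le r_0\) and \(\delta = r^{1/4}\),
\[
 \e^3 \int \Phi_r^\sharp\, p_{r, \delta} \le C r^{9/4} \log^4 (2/r).
\]
\end{lemma}

\begin{proof}
Let \(s = r^{1/2} = \delta^2\). Fix \(x\) with \(V (x) \le 1/s\) and set \(U = V (x) - \Phi_s^\flat (x) \ge -\Lambda_r\). Let \(\kappa = (-U)^{1/2} + i \delta\) if \(U \le 0\), and \(\kappa = i (U + \delta^2)^{1/2}\) otherwise. In both cases
\[
 \operatorname{Im} \kappa \ge \delta, \qquad \abs{\kappa^2 + U} \le 3 \delta \Lambda_r^{1/2}.
\]
The fundamental solution \(G (y) = e^{i \kappa \abs{y}/\e}/(4 \pi \e^2 \abs{y})\) of \(-\e^2 \Delta - \kappa^2\) satisfies
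\[
 \abs{G (y)}^2 \le g (y) := \frac{e^{-2 \delta \abs{y}/\e}}{\e^4 \abs{y}^2},
\]
and \(g\) does not depend on \(x\). Let \(C_0 = \sup \abs{\nabla V}/V\). Since \(\delta/\e \ge r_0^{-3/4}\) is large,
\begin{equation}\label{eqg}
 \int g \le \frac{C}{\e^3 \delta}, \qquad \int g (y) \abs{y}^2 e^{2 C_0 \abs{y}} \dif y \le \frac{C}{\e \delta^3}.
\end{equation}

Let \(u\) be in the range of \(\chi_{[0, \delta]} (H_r)\), with \(\norm{u}_{L^2} \le 1\). Then
\begin{multline*}
 (-\e^2 \Delta - \kappa^2) u = \bigl(H_r - \kappa^2 - U\bigr) u\\
 + \bigl(V (x) - V + \Phi_s^\flat - \Phi_s^\flat (x)\bigr) u + (\Phi_r^\flat - \Phi_s^\flat) u .
\end{multline*}
The first term has \(L^2\) norm at most \(4 \delta \Lambda_r^{1/2}\). By \eqref{eqFlat} and \(V (x) \le 1/s\), the coefficient of the second term at the point \(x + y\) is bounded by \(C \Lambda_r s^{-1} \abs{y} e^{C_0 \abs{y}}\). The coefficient of the third satisfies \(0 \le \Phi_r^\flat - \Phi_s^\flat \le \min (\Lambda_r, \Phi_s^\sharp)\). We convolve with \(G\), evaluate at \(x\), and use the Cauchy--Schwarz inequality and \eqref{eqg}. As \(\e^2 s^{-2} \delta^{-3} \le r \delta^{-3} = \delta\), we find
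\[
 p_{r, \delta} (x) \le C \e^{-3} \Lambda_r^2\, \delta + C \Lambda_r\, (g \ast \Phi_s^\sharp) (x) \qquad \text{if \(V (x) \le 1/s\)}.
\]
By Plancherel's theorem and \(\widehat{Y_r} \le r^2\),
\[
 \int \Phi_r^\sharp\, (g \ast \Phi_s^\sharp) \le r^2 E (s) \int g \le \frac{C r^2 E (s)}{\e^3 \delta}.
\]
On the set \(\{V > 1/s\}\) we use \eqref{eqHeat}. For small \(r\) we have \(Y_r \ast V \le C r^2 V\), so that
\[
 \int_{\{V > 1/s\}} \Phi_r^\sharp \le s \int (Y_r \ast V) \psi^2 \le C s r^2 .
\]
Altogether,
\[
 \e^3 \int \Phi_r^\sharp\, p_{r, \delta} \le C r^2 \Bigl(\Lambda_r^2\, \delta + \Lambda_r \frac{E (s)}{\delta} + \Lambda_r^{3/2} s\Bigr),
\]
and we conclude by lemma~\ref{lemCritical}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propSmall}]
We apply lemma~\ref{lemCompare} with \(\delta = r^{1/4}\). By lemma~\ref{lemCritical}, its last term can be absorbed for small \(r\). If \(r \ge \e^{12/13}\), then \(\e^3/r \le r^{9/4}\), so lemma~\ref{lemWindow} gives
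\[
 E (r) \le C r^{9/8} \log^2 (2/r) \qquad \text{for \(\e^{12/13} \le r \le 1\)};
\]
for \(r\) bounded from below this is again trivial. For every \(r \in [\e, 1]\) we deduce by monotonicity that
\[
 E (r) \le E (r^{12/13}) \le C r^{27/26} \log^2 (2/r) \le C' r^{31/30}. \qedhere
\]
\end{proof}

\section{The limit in phase space}

\subsection{Passing to the limit in the force}

\begin{proposition}[Invariance of the limit]\label{propInvariant}
In the situation of proposition~\ref{propDensity}, assume that the solutions \(\psi_\e\) satisfy \eqref{eqOptimal} with a constant \(L\) independent of \(\e\). Then \((\mu, \Phi)\) solves \eqref{VP}.
\end{proposition}

\begin{proof}
We test \eqref{eqDiff} against a function in \(C^\infty_c (\R^3 \times \R^3)\), supported in \(\{\abs{y} \le A\}\) with \(A \ge 1\). We split \(\Phi_{\psi_\e} = \Phi_R^\flat + \Phi_R^\sharp\) at a fixed scale \(R \in [\e, \frac14]\).

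We have \(\nabla \Phi_R^\flat = R^{-2} Y_R \ast \nabla \Phi_{\psi_\e}\) and \(Y_R \in L^2\). Hence \(\nabla \Phi_R^\flat\) converges uniformly to \(R^{-2} Y_R \ast \nabla \Phi\) as \(\e \to 0\). The contribution of \(V - \Phi_R^\flat\) to \eqref{eqDiff} therefore converges to \(y \cdot (\nabla V - R^{-2} Y_R \ast \nabla \Phi)\, \Gamma\). As \(R \to 0\) this tends to \(y \cdot \nabla (V - \Phi)\, \Gamma\), because \(\nabla \Phi\) is bounded and uniformly continuous.

Since \(2 \abs{\Gamma_\e (x, y)} \le \psi_\e (x + \frac{\e y}{2})^2 + \psi_\e (x - \frac{\e y}{2})^2\), the contribution of \(\Phi_R^\sharp\) is at most
\begin{equation}\label{eqRemainder}
 \frac{C}{\e} \sup_{\abs{z} \le A \e} \iint \abs{Y_R (x - x' + z) - Y_R (x - x')}\, \psi_\e (x)^2 \psi_\e (x')^2 \dif x \dif x' .
\end{equation}
For \(\abs{z} \le A \e\) we claim that
\[
 \abs{Y_R (\xi + z) - Y_R (\xi)} \le C \bigl(Y_\e (\xi + z) + Y_\e (\xi)\bigr) + C \e \int_\e^{4 R} Y_s (\xi) \frac{\mathrm{d} s}{s^2}.
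\]
This is clear if \(\abs{\xi} \le 2 A \e\). Otherwise the mean value theorem bounds the left-hand side by \(C \e \abs{\xi}^{-2} e^{-\abs{\xi}/(4 R)}\), while the integral equals \((e^{-\abs{\xi}/(4 R)} - e^{-\abs{\xi}/\e})/(4 \pi \abs{\xi}^2)\). The claim follows.

As \(\widehat{Y_\e} \ge 0\), the translated kernel \(Y_\e (\cdot + z)\) contributes at most \(E (\e)\) to the double integral. By proposition~\ref{propSmall}, the quantity \eqref{eqRemainder} is bounded by
\[
 C \frac{E (\e)}{\e} + C \int_\e^{4 R} \frac{E (s)}{s^2} \dif s \le C' R^{1/30}.
\]
Letting \(\e \to 0\) and then \(R \to 0\), we obtain \(-2 \nabla_x \cdot \nabla_y \Gamma + y \cdot \nabla (V - \Phi)\, \Gamma = 0\). This is the Fourier transform in \(v\) of the first equation of \eqref{VP}.
\end{proof}

\subsection{Rigidity of invariant measures}
Reversing the direction of some orbits does not change the density of a spherical stellar system, as D.\thinspace Lynden-Bell observed \cite{LyndenBell}. On the shells that concern us this is the only ambiguity. The proof uses the injectivity of the Abel and Funk transforms.

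\begin{proposition}[The density determines the measure]\label{propRigid}
Let \(w \in C^2 (\R^3)\) be radial, positive in a ball \(B_R\) and negative outside its closure. Assume that, for \(0 < \abs{x} < R\), the function \(w\) is analytic and \(f = -\Delta w\) is positive and strictly decreasing in \(\abs{x}\). Let \(\mu_1\) and \(\mu_2\) be finite nonnegative measures on \(\{\abs{v}^2 = w (x)\}\) that are even in \(v\) and invariant under the flow \(\dot{x} = 2 v\), \(\dot{v} = \nabla w\). If they have the same bounded spatial density, then \(\mu_1 = \mu_2\).
\end{proposition}

\begin{proof}
\emph{The orbits.} Write \(r = \abs{x}\) and \(q (r) = r^2 w (r)\). We have \(w' = -r^{-2} \int_0^r s^2 f \dif s < 0\) on \((0, R]\) and \((q'/r)' = w' - r f < 0\). So \(q\) has a single critical point \(r_0\) in \((0, R)\), which is a nondegenerate maximum with value \(\ell_0^2\).

The angular momentum \(J = x \wedge v\) is conserved, and \(\ell = \abs{J} \le \ell_0\) on the shell. For \(0 < \ell < \ell_0\), the level set of \(J\) in the shell is a two-dimensional torus. On it, \(r\) oscillates periodically between the two roots \(r_- < r_+\) of \(q = \ell^2\), and its distribution in time is
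\begin{equation}\label{eqLaw}
 \frac{1}{T (\ell)} \frac{r \dif r}{\sqrt{q (r) - \ell^2}}, \qquad T (\ell) = \int_{r_-}^{r_+} \frac{r \dif r}{\sqrt{q (r) - \ell^2}} .
\end{equation}
The function \(T\) is continuous and has positive limits at \(0\) and \(\ell_0\). During one period, the polar angle in the plane \(J^\perp\) advances by \(2 \Theta (\ell)\), where
\[
 \Theta (\ell) = \int_{r_-}^{r_+} \frac{\ell \dif r}{r \sqrt{q (r) - \ell^2}} .
\]
The roots are simple, so \(\Theta\) is analytic on \((0, \ell_0)\). As \(\ell \to 0\), only a neighbourhood of \(r = 0\) contributes to the integral, and there \(q \sim w (0) r^2\). This gives \(\Theta \to \pi/2\). As \(\ell \to \ell_0\), the expansion of \(q\) at \(r_0\) gives
\[
 \Theta (\ell) \to \pi \Bigl(1 + \frac{r_0 f (r_0)}{\abs{w' (r_0)}}\Bigr)^{-1/2} > \frac{\pi}{2},
\]
where we used \(\abs{w' (r_0)} > r_0 f (r_0)/3\), which holds because \(f\) is strictly decreasing. Thus \(\Theta\) is not constant, and \(\Theta (\ell)/\pi\) is irrational for all but countably many \(\ell\). For those values the flow on the torus has a unique invariant probability measure \(\mu^J\). Under \(\mu^J\), the radius has the law \eqref{eqLaw}, and \(x/\abs{x}\) is independent of it and uniform on the unit circle of \(J^\perp\).

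\emph{Each value of \(\ell\) is negligible.} Let \(\mu\) be \(\mu_1\) or \(\mu_2\). The set \(\{\ell = \ell_0\}\) projects onto a sphere, so it is \(\mu\)-null. An orbit with \(\ell = 0\) spends a fraction at least \(c r\) of its period in \(B_r\). If \(\{\ell = 0\}\) had positive measure, the density would be unbounded at the origin. If an intermediate value of \(\ell\) had positive measure, the density would be unbounded near \(\abs{x} = r_\pm\), by \eqref{eqLaw}. Disintegrating with respect to the conserved quantity \(J\), we conclude that
\[
 \mu_i = \int \mu^J \dif \sigma_i (J),
\]
where \(\sigma_i\) is an even measure on \(\{0 < \abs{J} < \ell_0\}\).

\emph{Inversion.} Let \(Z\) be a spherical harmonic of even degree \(j\). By the Funk--Hecke formula, its mean on the unit circle of \(J^\perp\) is \(P_j (0) Z (J/\abs{J})\), where the Legendre polynomial \(P_j\) satisfies \(P_j (0) \ne 0\). Let \(\tau\) be the image under \(J \mapsto \abs{J}\) of the finite signed measure \(Z (J/\abs{J})\, T (\abs{J})^{-1} (\sigma_1 - \sigma_2)\). Testing the equality of the densities against the functions \(\varphi (\abs{x}) Z (x/\abs{x})\), we find
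\[
 \int_{(0, s)} \frac{\mathrm{d} \tau (\ell)}{\sqrt{s^2 - \ell^2}} = 0 \qquad \text{for almost every \(s \in (0, \ell_0)\)}.
\]
Multiplying by \(s/\sqrt{a^2 - s^2}\) and integrating over \(s \in (0, a)\) gives \(\frac{\pi}{2} \tau ((0, a)) = 0\) for every \(a \le \ell_0\). So \(\tau = 0\). For harmonics of odd degree the same holds because \(\sigma_1\) and \(\sigma_2\) are even. Hence \(\sigma_1 = \sigma_2\).
\end{proof}

If \(V = 1\) or \(V (x) = 1 + \abs{x}^2\) and \(\Phi\) is a minimizer, then by proposition~\ref{propClassical} the function \(w = \Phi - V\) is radially decreasing and solves \(-\Delta w = \lambda w_+^{1/2} + \Delta V\), where \(\Delta V\) is a nonnegative constant. It therefore satisfies the assumptions of proposition~\ref{propRigid}. The microcanonical measure \(\mu_\Phi\) is even and invariant, and has the density \(-\Delta \Phi\). It is thus the only measure on \(\Sigma_\Phi\) with these three properties.

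\subsection{Proof of the equidistribution theorems}

\begin{proof}[Proof of theorem~\ref{thmTrap}]
The states exist by proposition~\ref{propExist}. Assertion (i) follows from lemma~\ref{lemUpper} and proposition~\ref{propDensity}, applied to arbitrary subsequences.

For (ii), set \(d_{0, \e} = 0\) and \(J = \lfloor \bar{\nu} \e^{-3} \rfloor\). By (i), \(d_{J, \e} \le 2 m (\bar{\nu})\) for small \(\e\). Let \(L = 2 m (\bar{\nu})/\eta\), and for such \(\e\) let \(\mathcal{E}_\e\) be the exceptional set of lemma~\ref{lemRegular} for the sequence \((d_{n, \e})_n\) and \(K = L \e^3\). It has at most \(\eta \e^{-3}\) elements. Let \(\psi\) be an \(n\)-th state with \(n \le J\) and \(n \notin \mathcal{E}_\e\). Given \(\Psi \in \dot{H}^1\), let \(k = \min (n, N_\e (\Psi))\). By proposition~\ref{propExist},
\[
 \D (\psi) = d_{n, \e} \le d_{k, \e} + L \e^3 (n - k) \le \int \abs{\nabla \Psi}^2 + L \e^3 \bigl(\ind \psi - N_\e (\Psi)\bigr)_+ .
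\]
Thus \eqref{eqOptimal} holds, and propositions~\ref{propInvariant} and \ref{propRigid} give (ii).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmQE}]
Fix \(L > 0\). By proposition~\ref{propNoSplit}, for large \(n \in \mathcal{G}_L\) there are \(n\)-th states \(u_n\), and \(\D (u_n) = b_n\). As in the previous proof, the definition of \(\mathcal{G}_L\) and proposition~\ref{propExistAut} give
\[
 \D (u_n) \le \int \abs{\nabla \Psi}^2 + L n^{-2/3} \bigl(\ind u_n - N_1 (\Psi)\bigr)_+ \qquad \text{for every \(\Psi \in \dot{H}^1\)}.
\]
With \(\e = 1/R_n\), the rescaled functions \(\psi_n\) satisfy \eqref{eqOptimal} with the constant \(L R_n^2 n^{-2/3}\), which does not depend on \(n\). By theorem~\ref{thmWeyl} and propositions~\ref{propDensity}, \ref{propInvariant} and \ref{propRigid}, \(\W_\e [\psi_n] \to \mu_*\) as \(n \to \infty\) in \(\mathcal{G}_L\).

It remains to find a single set \(\mathcal{G}\). The Wigner transforms of the rescaled states lie in a bounded subset of \(\mathcal{S}'\), on which weak convergence is metrizable. Let \(\delta_n\) be the supremum, over the \(n\)-th states, of the distance to \(\mu_*\) minimized over translations, and let \(\delta_n = 1\) if there is no \(n\)-th state. We have shown that \(\delta_n \to 0\) along every \(\mathcal{G}_L\). By \eqref{eqDensity}, the set \(\{n : \delta_n > \eta\}\) has density zero for every \(\eta > 0\). A diagonal argument gives a set \(\mathcal{G}\) of density one on which \(\delta_n < 1\) and along which \(\delta_n \to 0\). The translations obtained in this way differ by \(o (R_n)\) from the points \(a_n\) of theorem~\ref{thmWeyl}, since both lead to the density \(\rho_*\).
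\end{proof}

\section{Concluding remarks}
We close with some questions that our arguments do not settle.

\subsection{The exceptional levels}
The restriction to a set of density one comes only from lemma~\ref{lemRegular}. We do not know whether theorem~\ref{thmQE} holds along all integers, which would be a form of quantum unique ergodicity, nor whether \(d_n\) is achieved for every \(n\).

\subsection{Other external potentials}
For a general trapping potential, theorem~\ref{thmTrap} produces a steady state with the same density and the same energy shell as \(\mu_\Phi\), but we have not proved that it equals \(\mu_\Phi\). It would also be natural to reach \emph{local} minimizers of the classical problem, and potentials that decay at infinity, by a penalization in the manner of \cite{MVS}. Saddle points seem to need a different idea.

\subsection{Other kernels and exponents}
We expect the Weyl law to extend to the nonlinearity \((I_\alpha \ast u^2) u\) in \(\R^N\). For \((I_\alpha \ast \abs{u}^p) \abs{u}^{p - 2} u\) with \(p \ne 2\), the equation with frozen potential is no longer linear, and even the form of the limiting problem is unknown to us.

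\end{document}
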